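# A short proof of representation stability for the pure string motion groups, with the sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that the cohomology $H^k(P\Sigma_n;\mathbb Q)$ of the pure string motion group is uniformly representation stable under the hyperoctahedral group for $n\ge 4k$. We give a one-page proof, starting from generation of the cohomology ring in degree one and the basic property of Young symmetrizers. An explicit sum of transpositions identifies consecutive multiplicity spaces. The argument gives the range $n\ge 3k$, and we show that this range is sharp.

## 1. Introduction

Let $P\Sigma_n$ be the pure string motion group and let $W_n=(\mathbb Z/2)^n\rtimes S_n$ be the hyperoctahedral group. Fix $k\ge0$ and put
$$V_n=H^k(P\Sigma_n;\mathbb Q).$$
Forgetting the last circle induces a $W_n$-equivariant map $\phi_n\colon V_n\to V_{n+1}$.

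The irreducible rational representations $S^\nu$ of $W_n$ are indexed by double partitions $\nu=(\nu^+,\nu^-)$ of $n$. Write $[V:S^\nu]$ for the multiplicity of $S^\nu$ in $V$. Let $\nu^\uparrow$ be the double partition of $n+1$ obtained by adding a box to the first row of $\nu^+$. In the padded notation of Church and Farb [CF], $\lambda[n]^\uparrow=\lambda[n+1]$.

**Theorem.** *Let $n\ge 3k$. Then:*

- **(I)** *$\phi_n$ is injective;*
- **(II)** *the $W_{n+1}$-translates of $\phi_n(V_n)$ span $V_{n+1}$;*
- **(III)** *$[V_{n+1}:S^{\nu^\uparrow}]=[V_n:S^\nu]$ for every double partition $\nu$ of $n$, and every irreducible constituent of $V_{n+1}$ has the form $S^{\nu^\uparrow}$.*

*Thus $\{V_n,\phi_n\}$ is uniformly representation stable, stabilizing once $n\ge3k$.*

### Previous results

Church and Farb conjectured uniform representation stability [CF, §4.3]. I know of two proofs, both due to Wilson. Both give the range $n\ge4k$, which is the best I know in the literature. Both start from the computation of the cohomology ring by Jensen, McCammond and Meier [JMM].

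The original proof [W1, Theorem 6.1] uses a basis of $V_n$ indexed by rooted forests to write $V_n$ as a sum of induced representations. It then applies the hyperoctahedral version [CF] of Hemmer's stability theorem [H], which rests on the Littlewood–Richardson rule for $W_n$ and Pieri's rule.

The second proof [W3, §5.1] is the simpler one. It shows that the $V_n$ form an $\mathrm{FI}_{BC}\sharp$-module generated in degree at most $2k$. It then applies the general theory of [W2, W3], which extends that of Church, Ellenberg and Farb [CEF]. The deduction is short because the work is done in that theory, which again reduces to induced representations and decomposes them by the branching rules.

### What is new

The proof below removes both main steps of the earlier proofs: the reduction of $V_n$ to induced representations, and the decomposition of those representations. It uses no basis or relations for the cohomology, no FI-modules, and no branching rule. Instead it shows directly that an operator
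$$L=1+\sum_{i\in I}(i\ \ n{+}1)$$
is an isomorphism between multiplicity spaces. Surjectivity is a pigeonhole count. Injectivity holds because $L$, followed by restriction to $P\Sigma_n$, multiplies each monomial by a positive integer.

To my knowledge, the range $3k$ and its sharpness (Section 4) are also new. Hersh and Reiner [HR] obtained analogous sharp ranges for configuration spaces of $\mathbb R^d$ by other methods.

Several ingredients are familiar. The restriction map is part of the $\mathrm{FI}\sharp$-structure used in [CEF, W3]. The cancellation within a column is the classical argument for Young symmetrizers [FH, §4.2]. The operator $L-1$ is a partial Jucys–Murphy element. Church [C] used explicit tableau computations to prove monotonicity for induced representations.

## 2. The two inputs

### Monomials

By the theorem of Dahm and Goldsmith [G], $P\Sigma_n$ is the group of automorphisms of the free group $\langle x_1,\dots,x_n\rangle$ that send each $x_i$ to a conjugate $u_ix_iu_i^{-1}$. The group $W_n$ is generated by the permutations of the $x_i$ and the inversions $\rho_i\colon x_i\mapsto x_i^{-1}$. It acts on $P\Sigma_n$ by conjugation.

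For $i\ne j$, the exponent sum of $x_j$ in $u_i$ defines a class
$$\alpha_{ij}\in\operatorname{Hom}(P\Sigma_n,\mathbb Q)=H^1(P\Sigma_n;\mathbb Q),$$
written $\alpha^*_{ij}$ in [JMM]. From the definition,
$$\sigma\alpha_{ij}=\alpha_{\sigma(i)\sigma(j)}\quad(\sigma\in S_n),\qquad \rho_j\alpha_{ij}=-\alpha_{ij},\qquad \rho_l\alpha_{ij}=\alpha_{ij}\quad(l\ne j).\tag{1}$$

A *monomial* is an expression $M=\alpha_{i_1j_1}\cdots\alpha_{i_kj_k}$. It *omits* $i$ if $i$ is not among its subscripts.

**Fact A** [JMM, Theorem 6.7]. *The $\alpha_{ij}$ generate the ring $H^*(P\Sigma_n;\mathbb Q)$. Hence the finitely many monomials span $V_n$.*

This result predates the conjecture and underlies both earlier proofs. It is the only part of [JMM] that we use.

The forgetful map $P\Sigma_{n+1}\to P\Sigma_n$ sets $x_{n+1}=1$, so $\phi_n$ sends each monomial to the monomial with the same name. The forgetful map has a section, which extends an automorphism by fixing $x_{n+1}$. The classes $\alpha_{i,n+1}$ and $\alpha_{n+1,j}$ vanish on this section. Restriction along it is therefore a linear map $r\colon V_{n+1}\to V_n$ with
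$$r(M)=\begin{cases}M&\text{if $M$ omits } n+1,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$

### Young symmetrizers

A *tableau* $t=(t^+,t^-)$ of shape $\nu$ is a bijective filling of the Young diagrams of $\nu^+$ and $\nu^-$ by $1,\dots,n$. Let $R\le S_n$ be the subgroup preserving each row of each diagram, and $C\le S_n$ the subgroup preserving each column. Put
$$a=\sum_{p\in R}p,\qquad b=\sum_{q\in C}\operatorname{sgn}(q)\,q,\qquad e=\prod_{i\in t^+}\frac{1+\rho_i}2\prod_{i\in t^-}\frac{1-\rho_i}2,\qquad y_t=abe.$$

**Fact B.** *For every finite-dimensional rational representation $V$ of $W_n$, we have $[V:S^\nu]=\dim y_tV$.*

This restates the classical construction of the irreducible representations. Indeed, by its definition [GP, §5.5], $S^\kappa$ is a direct sum of joint eigenspaces of the $\rho_i$, one for each choice of $|\kappa^-|$ minus signs. Each eigenspace is the outer tensor product of the Specht modules of shapes $\kappa^+$ and $\kappa^-$. The idempotent $e$ projects onto the eigenspace prescribed by $t$, if there is one, and $ab$ acts there as a tensor product of two Young symmetrizers. A Young symmetrizer has rank one on the Specht module of its own shape and rank zero on the others [FH, Theorem 4.3 and §4.2]. So $y_t$ has rank one on $S^\nu$ and kills every other irreducible representation.

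## 3. Proof of the theorem

Call an entry of a tableau $t$ *free* if it lies in $t^+$ and is alone in its column. If $t$ has shape $\mu$, its free entries are the last $\mu_1^+-\mu_2^+$ entries of the first row of $t^+$. Missing parts count as $0$.

**Lemma.** *Let $t$ be a tableau with more than $3k$ boxes, and let $M$ be a monomial with $y_tM\ne0$. Then $M$ omits a free entry of $t$.*

*Proof.* Let each factor $\alpha_{ij}$ of $M$ give weight $2$ to $i$ and weight $1$ to $j$. Write $w(i)$ for the total weight that $i$ receives. Then $\sum_i w(i)=3k$, and $\rho_iM=(-1)^{w(i)}M$ by (1). Since $eM\ne0$, the weights are even on $t^+$ and odd on $t^-$, and $eM=M$. Hence $bM\neq0$.

No column contains two entries of weight $0$. Otherwise their transposition $\tau$ would fix $M$, giving $bM=b\tau M=-bM$.

It follows that a column of $t^+$ of length $\ell\ge2$ has weight at least $2(\ell-1)\ge\ell$. A column of $t^-$ of length $\ell$ also has weight at least $\ell$. But the total weight is less than the number of boxes, so some column has weight less than its length. That column must consist of a single free entry of weight $0$. ∎

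*Proof of the Theorem.* By (2) and Fact A, $r\phi_n=\mathrm{id}$. This proves (I), and we regard $V_n$ as a subspace of $V_{n+1}$.

Since $n+1>2k$, each monomial of $V_{n+1}$ omits some index, so a permutation moves it into $V_n$. This proves (II).

For (III), let $\mu$ be a double partition of $n+1$. If $\mu$ is not of the form $\nu^\uparrow$, then $\mu_1^+=\mu_2^+$, and a tableau of shape $\mu$ has no free entry. By the Lemma its symmetrizer kills every monomial, so $[V_{n+1}:S^\mu]=0$.

Now let $\mu=\nu^\uparrow$. Choose a tableau $t$ of shape $\nu$, and let $I$ be the set of entries in the first row of $t^+$. Append $n+1$ to that row to get a tableau $t'$ of shape $\mu$. We mark the objects attached to $t'$ with primes. Put
$$L=1+\sum_{i\in I}(i\ \ n{+}1).$$
The terms of $L$ represent the left cosets of $R$ in $R'$, so $a'=La$. Also $b'=b$ and $e'=e\,(1+\rho_{n+1})/2$. Since $\rho_{n+1}$ fixes $V_n$ pointwise,
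$$y_{t'}v=L\,y_tv\qquad\text{for all }v\in V_n.\tag{3}$$
So $L$ maps $y_tV_n$ into $y_{t'}V_{n+1}$. By Fact B, it remains to show that this map is bijective.

*Surjectivity.* Let $M$ be a monomial of $V_{n+1}$ with $y_{t'}M\ne0$. By the Lemma, $M$ omits a free entry $i$ of $t'$. Let $\tau=(i\ \ n{+}1)$, or $\tau=1$ if $i=n+1$. Then $\tau M\in V_n$. Both $i$ and $n+1$ are free, so $\tau$ lies in $R'$ and commutes with $b'$ and $e'$. Hence $y_{t'}\tau=y_{t'}$, and (3) gives
$$y_{t'}M=y_{t'}(\tau M)=L\,y_t(\tau M).$$
These elements span $y_{t'}V_{n+1}$.

*Injectivity.* Let $M$ be a monomial of $V_n$ and let $i\in I$. If $M$ omits $i$, then $(i\ \ n{+}1)$ fixes $M$. Otherwise $(i\ \ n{+}1)M$ involves $n+1$ and is killed by $r$. Thus
$$r(LM)=\bigl(1+\#\{i\in I: M\text{ omits }i\}\bigr)\,M.$$
The scalar is nonzero and the monomials span $V_n$, so $rL\colon V_n\to V_n$ is onto. Since $V_n$ is finite-dimensional, $rL$ is injective. Hence $L$ is injective on $V_n$. ∎

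## 4. Two complements

Neither result in this section is needed for the Theorem.

### The symmetric group

The same proof gives Wilson's companion result [W1, Theorem 6.4]: *the $V_n$ are uniformly representation stable as $S_n$-representations for $n\ge4k$.*

To see this, take $t^-$ empty and use the ordinary Young symmetrizer $y_t=ab$. In the Lemma, let each factor $\alpha_{ij}$ give weight $2$ to both $i$ and $j$. All weights are then even and their sum is $4k$, so the Lemma holds for tableaux with more than $4k$ boxes. The rest of Section 3 applies with $e$ and $e'$ deleted.

### Sharpness

**Proposition.** *Let $k\ge1$ and $\mu=((k,k),(1^k))$. Then $S^\mu$ occurs in $V_{3k}$. Since $\mu$ is not of the form $\nu^\uparrow$, statement* (III) *fails for $n=3k-1$.*

*Proof.* Let $t^+$ have rows $1,\dots,k$ and $k+1,\dots,2k$, and let $t^-$ be the column $2k+1,\dots,3k$. Put
$$M=\alpha_{1,2k+1}\,\alpha_{2,2k+2}\cdots\alpha_{k,3k}.$$
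Then $eM=M$. By Fact B it suffices to show that $abM\ne0$.

For $1\le j\le k$, let $g_j\in P\Sigma_{3k}$ send $x_j$ to $x_{2k+j}x_jx_{2k+j}^{-1}$ and fix the other generators. The $g_j$ commute, so they define a homomorphism $h\colon\mathbb Z^k\to P\Sigma_{3k}$. The pullback $h^*$ sends the classes $\alpha_{j,2k+j}$ to the standard basis of $H^1(\mathbb Z^k;\mathbb Q)$ and kills all the other generators. In particular $h^*M\ne0$. Consider
$$h^*(abM)=\sum_{p\in R,\ q\in C}\operatorname{sgn}(q)\,h^*(pqM).$$

A term is nonzero only if $pq$ permutes the ordered pairs $(j,2k+j)$. In that case $q$ preserves the first row of $t^+$, so it fixes $t^+$ pointwise. Since $p$ fixes $t^-$ pointwise, $pq$ permutes the pairs in the same way that $q$ permutes $t^-$. Classes of degree one anticommute, so $pqM=\operatorname{sgn}(q)M$.

Every nonzero term therefore equals $h^*M$, and $p=q=1$ gives such a term. Hence the sum is nonzero. ∎
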